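\documentclass[11pt]{article}
\usepackage[letterpaper,margin=0.9in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\LOCAL}{\ensuremath{\mathsf{LOCAL}}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}}

\title{Distributed Covering with Overlapping Balls:\\
Deterministic Set Cover and Sparse Linear Programs\\
in $O(\log n/(\log\log n)^2)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic method for covering problems in the \LOCAL{} model, in which each node divides its weight among all the nearby balls of the network and each ball solves a small packing problem. It has three consequences.
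\begin{itemize}
\item \textbf{Weighted Set Cover:} When each element lies in at most $f=O(1)$ sets, we compute an $(f+\eps)$-approximation in $O(\log n/(\log\log n)^2)$ rounds, even for $\eps=2^{-(\log n)^{0.99}}$. For $f\geq 3$, the best previous bound in terms of $n$ was $O(\log n/\log\log n)$, by Ben-Basat et al.\ [DISC'19], with or without randomness. For vertex cover, Davies-Peck [2026] reached our bound with a randomized algorithm, for $\eps\geq 1/\poly(\log n)$.

\item \textbf{Sparse Linear Programs:} We compute $(1+\eps)$-approximate solutions to any covering LP with at most $f$ variables per constraint, and to its dual, in $\poly(f/\eps)\cdot\log n/(\log\log n)^2$ rounds. The bound does not depend on the coefficients.

\item \textbf{Few Rounds:} For constant $f$ and any $r\geq 2$, we approximate weighted set cover within a factor $O(r\log r)\cdot n^{O(1/(r\log r))}$ in $O(r)$ rounds. The classic trade-off for vertex cover gives $n^{O(1/r)}$.
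\end{itemize}
\end{abstract}

\section{Introduction and Related Work}

A distributed covering algorithm has to find out how each node should split its weight among the constraints that contain it. The standard algorithms start from an even split among up to $\Delta$ constraints and correct it multiplicatively, which accounts for the $\log\Delta$ in their running times. We split the weight among \emph{balls} instead. Consulting a ball takes longer, but an even split among balls is much closer to a correct one, and we show that for every constraint this exchange is profitable at some radius.

\paragraph{The model.} We use the \LOCAL{} model~\cite{Lin92}. Nodes have distinct identifiers, and in each synchronous round they exchange messages of any size with their neighbors. The input is a hypergraph $(V,E)$ with vertex weights $w_v>0$, whose edges are nonempty and have at most $f$ vertices each. Parallel edges are allowed. The network $G$ has node set $V$, and two nodes are adjacent if some edge contains both. Each node knows its weight, its edges, the parameters $f$ and $\eps$, and a common bound $n\geq |V|$. We write $\Delta$ for the largest number of edges at a vertex. Logarithms are to base $2$, and $H_R=\sum_{\rho=1}^R 1/\rho$.

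A \emph{cover} is a set of vertices that meets every edge. Finding a cover of minimum weight is the weighted set cover problem with frequency $f$: vertices are the sets and edges are the elements. The case $f=2$ is weighted vertex cover. Using the bipartite set--element graph as the network changes round complexities by at most a constant factor.

\subsection{Weighted Set Cover}

\paragraph{State of the Art.} Bar-Yehuda, Censor-Hillel and Schwartzman~\cite{BCS17} gave a deterministic $(2+\eps)$-approximation of weighted vertex cover in $O(\log\Delta/\log\log\Delta)$ rounds, for constant $\eps$. Ben-Basat, Even, Kawarabayashi and Schwartzman~\cite{BEKS19} obtained an $(f+\eps)$-approximation in the same time for every constant $f$, with a mild dependence on $\eps$. Both algorithms use small messages. They are optimal in terms of $\Delta$, because Kuhn, Moscibroda and Wattenhofer~\cite{KMW16} proved that any constant approximation needs
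\[
\Omega\Big(\min\Big\{\tfrac{\log\Delta}{\log\log\Delta},\ \sqrt{\tfrac{\log n}{\log\log n}}\Big\}\Big)
\]
rounds. In terms of $n$, these algorithms take $O(\log n/\log\log n)$ rounds.

\paragraph{The $\log n/\log\log n$ Barrier.} Davies-Peck~\cite{Dav26} recently went below this bound for graphs. His randomized algorithm finds a $(2+\eps)$-approximate weighted vertex cover, with high probability, in
\[
O\Big(\frac{\log n}{(\log\log n)^2}+\frac{\log n\cdot\log(1/\eps)}{(\log\log n)^3}\Big)
\]
rounds. This is $o(\log n/\log\log n)$ only when $\log(1/\eps)=o((\log\log n)^2)$. We know of no earlier algorithm that passes the barrier for smaller $\eps$, or for any $f\geq 3$. The barrier is real for a closely related problem: Khoury and Schild~\cite{KS26} proved that maximal independent set needs $\Omega(\log n/\log\log n)$ rounds, even with randomness.

\paragraph{Our Result for Set Cover.} We pass the barrier for every constant $f$, deterministically, and at far higher accuracy.

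\begin{theorem}\label{thm:cover}
Let $f\geq 2$, $\eps\in(0,1]$, and $\lambda=2+\frac{\log n}{f\log(1+f/\eps)}$. A deterministic \LOCAL{} algorithm computes an $(f+\eps)$-approximation of the minimum weight cover in
\[
O\Big(\frac{f\log n}{\log^2\lambda}+f^2\log(1+f/\eps)\Big)
\]
rounds. For constant $f$, this is $O(\log n/(\log\log n)^2)$ whenever $\eps\geq 2^{-(\log n)^{1-\gamma}}$ for a constant $\gamma>0$, and it is $o(\log n)$ whenever $\eps=n^{-o(1)}$.
\end{theorem}

\subsection{Linear Programs and Few Rounds}

\paragraph{State of the Art.} A covering LP asks to minimize $w^{\top}y$ subject to $Ay\geq b$ and $y\geq 0$, where $A$ is nonnegative and $w,b$ are positive. Its dual is a packing LP. For constant $\eps$, both can be $(1+\eps)$-approximated in $O(\log n)$ rounds~\cite{KMW06}. At the other end of the scale, $O(r)$ rounds give an $O(\Delta^{1/r})$-approximation of vertex cover, and $r$ rounds cannot give a ratio better than $n^{\Omega(1/r^2)}/r$~\cite{KMW16}.

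\paragraph{Our Results.} For an LP, the vertices are the variables and the edges are the supports of the constraints. Each node knows the constraints in which it appears.

\begin{theorem}\label{thm:lp}
Consider a covering LP with at most $n$ variables and constraints in total, in which each constraint has between $1$ and $f$ variables. For every $\eps\in(0,1]$, a deterministic \LOCAL{} algorithm computes feasible solutions to this LP and to its dual, with values within a factor $1+\eps$ of each other, in $\poly(f/\eps)\cdot\log n/(\log\log n)^2$ rounds.
\end{theorem}

\begin{theorem}\label{thm:few}
For every integer $r\geq 1$, a deterministic \LOCAL{} algorithm approximates the minimum weight cover within a factor $16f^2\,rH_r\cdot n^{1/(rH_r)}$ in $O(fr)$ rounds.
\end{theorem}

\paragraph{The Connection to Earlier Techniques.} The closest work is~\cite{Dav26}, and we take two ideas from it. One is to let a cluster compute a packing under caps that grow when they are reached. The other is to run clusters of many radii side by side, trading radius against overlap. Multiplying by a polylogarithmic factor in each step goes back to~\cite{BCS17}, covering by nearly tight vertices to~\cite{KVY94}, and averaging local solutions over overlapping balls appears in~\cite{FKMS08}.

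We replace the random clustering of~\cite{Dav26} by the family of \emph{all} balls, and we make the caps of a node a probability distribution over those balls, scaled by the weight that the node has left. Progress is measured by how much the distributions of the vertices of an edge overlap. This measure works for any number of vertices per edge, and it separates the dependence on $n$ from the dependence on $\eps$.

\paragraph{What We Do Not Settle.} The exact complexity of approximating vertex cover in terms of $n$, which is part of Problem~3 in~\cite{KS26}, remains open. For $f=2$ and constant $\eps$, our bound only matches that of~\cite{Dav26}. Determinism is a modest gain in that case, since algorithms for LPs can be derandomized by averaging over their random bits~\cite{KMW16}. Like~\cite{Dav26}, we rely on large messages.

\subsection*{Roadmap}
Section~\ref{sec:warm} shows the main idea on graphs, with a single radius. Section~\ref{sec:main} gives the general algorithm and proves Theorems~\ref{thm:cover} and~\ref{thm:few}. Section~\ref{sec:lp} proves Theorem~\ref{thm:lp}.

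\section{Warm Up: Vertex Cover with One Radius}\label{sec:warm}

Let $B(v,\rho)$ be the set of nodes within distance $\rho$ of $v$ in $G$, and let $B(e,\rho)=\bigcup_{v\in e}B(v,\rho)$ for an edge $e$. The vertices of an edge are pairwise adjacent. Hence, for $\rho\geq 1$,
\begin{equation}\label{eq:sandwich}
B(e,\rho-1)\ \subseteq\ B(v,\rho)\ \subseteq\ B(e,\rho)\qquad\text{for every } v\in e .
\end{equation}
In this section only, the input is a graph, and we are given $\rho$ and $k$ such that $|B(e,\rho)|\leq k\,|B(e,\rho-1)|$ for all edges $e$. Fix $K\geq 16$ and put $t=\lfloor 4\log k/\log K\rfloor+1$.

\paragraph{The Algorithm.} Each vertex $v$ keeps a probability distribution $p_v$ on $B(v,\rho)$, initially uniform. We repeat the following $t$ times. Vertex $v$ offers capacity $w_vp_v(c)$ to each center $c\in B(v,\rho)$. The center takes the uncovered edges inside $B(c,\rho)$ and greedily assigns values to them, until each has an endpoint whose offer is used up. If the offers of $v$ that were used up have total probability at least $1/K$, then $v$ joins the cover. Otherwise, $v$ multiplies their probabilities by $K$ and renormalizes, which divides by at most $2$.

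\paragraph{Why It Terminates.} Suppose that $e=\{u,v\}$ is never covered. By~\eqref{eq:sandwich}, every $c\in B(e,\rho-1)$ has $e$ inside its ball, so in every iteration it uses up the offer of $u$ or that of $v$. Thus $p_u(c)p_v(c)$ starts at $|B(e,\rho)|^{-2}$ or more, and grows by a factor of at least $K/4\geq\sqrt K$ per iteration. But $\sum_c\sqrt{p_u(c)p_v(c)}\leq 1$, so one of these centers ends with $p_u(c)p_v(c)\leq|B(e,\rho-1)|^{-2}$. This gives $K^{t/2}\leq k^2$, contrary to the choice of $t$.

\paragraph{What Is Left to Do.} Sum the edge values over all centers and iterations, and divide by $t$. Every vertex then carries at most $w_v$, and every cover vertex carries at least $w_v/(Kt)$. So we have a $2Kt$-approximation in $O(\rho t)$ rounds. The next section removes the growth assumption by using many radii at once, and improves the ratio by letting a vertex continue until almost all of its weight is spent.

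\section{Nearly Maximal Packings and Implications}\label{sec:main}

With Section~\ref{sec:lp} in mind, we allow a coefficient $A_{ev}>0$ for every edge $e$ and every $v\in e$. The \emph{load} of $v$ under $x\in\mathbb R_{\geq 0}^E$ is $\ell_v(x)=\sum_{e\ni v}A_{ev}x_e$. We call $x$ a \emph{packing} if $\ell_v(x)\leq w_v$ for all $v$.

\begin{theorem}\label{thm:packing}
Let $R\geq 1$ be an integer, and let $K\geq 4$ and $\beta>0$. Put
\[
Q=\sum_{\rho=1}^R\lfloor R/\rho\rfloor\leq RH_R
\qquad\text{and}\qquad h=2fKQ\beta .
\]
A deterministic \LOCAL{} algorithm computes a packing $x$ in which every edge has a vertex $v$ with $\ell_v(x)\geq(1-2^{-\beta})w_v$, in
\[
O\Big(\frac{f\log n}{H_R\log K}+fhR+R\Big)
\]
rounds.
\end{theorem}

\subsection{The Algorithm}

\paragraph{Intuitive Discussion.} An iteration at radius $\rho$ costs $O(\rho)$ rounds. As in the warm up, we expect to need about $f\log k/\log K$ iterations, where $k$ is the growth at that radius. Around any edge, the values of $\log k$ at the radii $1,\dots,R$ sum to at most $\log n$. So $\rho\log k$ is at most $\log n/H_R$ at one of them. The factors $H_R$ and $\log K$ are the two savings of $\log\log n$.

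We also have to handle iterations in which many offers of a vertex are used up, since renormalization then cancels the gain. Such an iteration consumes a fixed fraction of the weight that the vertex has left, so it cannot happen often. This is the only place where the accuracy $\beta$ enters.

\paragraph{Formal Description.} The procedure is Algorithm~\ref{alg:main}. It runs for
\[
M=\Big\lfloor 4fh+\frac{4f\log n}{R\,H_R\log K}\Big\rfloor+1
\]
epochs. Given capacities $a_v\geq 0$, a center computes a \emph{maximal packing} of a set of edges by going through them in any fixed order, and raising each one until the load of one of its vertices reaches that vertex's capacity. Afterwards, each of these edges has a vertex whose load equals its capacity.

\begin{algorithm}[ht]
\caption{Nearly maximal packing}\label{alg:main}
\begin{algorithmic}
\State Set $x=0$. For all $v\in V$ and $\rho\in\{1,\dots,R\}$, let $p_{v,\rho}$ be uniform on $B(v,\rho)$.
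\For{epoch $1,\dots,M$}
  \State Each $v$ sets $s_v=w_v-\ell_v(x)$. It is \emph{done} if $s_v\leq 2^{-\beta}w_v$.
  \State An edge is \emph{live} if it has no done vertex. Slacks $s_v$ and live edges stay fixed during the epoch.
  \For{all $\rho\in\{1,\dots,R\}$ in parallel}
    \For{iteration $1,\dots,\lfloor R/\rho\rfloor$}
      \State Each $v$ offers the capacity $a_{v,c}=p_{v,\rho}(c)\cdot s_v/Q$ to each $c\in B(v,\rho)$.
      \State Each $c$ computes a maximal packing $z^c$ of the live edges contained in $B(c,\rho)$.
      \State Add $\sum_c z^c$ to $x$. Call $v$ \emph{tight at $c$} if $\ell_v(z^c)=a_{v,c}$.
      \State Each $v$ multiplies $p_{v,\rho}(c)$ by $K$ for every $c$ at which it is tight, and renormalizes.
    \EndFor
  \EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

\begin{lemma}\label{lem:basic}
Algorithm~\ref{alg:main} takes $O(MR)$ rounds, and $x$ is a packing throughout.
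\end{lemma}
\begin{proof}
The nodes learn their balls in $R$ rounds. Each epoch starts with one round in which they find their live edges. In an iteration at radius $\rho$, each node sends its offers and live edges to distance $\rho$, and each center sends its packing back. This takes $2\rho$ rounds. The radii run in parallel, so an epoch takes at most $2R+1$ rounds.

In one iteration, the offers of $v$ sum to $s_v/Q$. An epoch has $Q$ iterations over all radii, so it raises the load of $v$ by at most $s_v$.
\end{proof}

\begin{lemma}\label{lem:radius}
For every edge $e$, there is a radius $\rho\in\{1,\dots,R\}$ with
\[
\log\frac{|B(e,\rho)|}{|B(e,\rho-1)|}\leq\frac{\log n}{\rho H_R}.
\]
\end{lemma}
\begin{proof}
Summed over $\rho$, the left-hand sides give $\log(|B(e,R)|/|e|)\leq\log n$, and the right-hand sides give exactly $\log n$.
\end{proof}

Consider an iteration at radius $\rho$. Let $m$ be the total probability, under $p_{v,\rho}$ before the update, of the centers at which $v$ is tight. We call the iteration \emph{heavy for $v$} if $m\geq 1/(2fK)$, and \emph{light for $v$} otherwise. To renormalize, $v$ divides by $Z=1+(K-1)m$. Therefore
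\begin{equation}\label{eq:Z}
Z\leq K\ \text{ in a heavy iteration,}\qquad
Z\leq 1+\tfrac1{2f}\leq 2^{1/f}\ \text{ in a light iteration.}
\end{equation}

\begin{lemma}\label{lem:heavy}
If $w_v-\ell_v(x)>2^{-\beta}w_v$ at the end, then fewer than $h$ iterations were heavy for $v$, counting all epochs and all radii.
\end{lemma}
\begin{proof}
A heavy iteration raises the load of $v$ by at least $m\,s_v/Q\geq s_v/(2fKQ)$. An epoch with $j$ heavy iterations thus multiplies the slack of $v$ by at most $1-j/(2fKQ)\leq 2^{-j/(2fKQ)}$. After $h=2fKQ\beta$ or more heavy iterations in total, the slack would be at most $2^{-\beta}w_v$.
\end{proof}

\begin{lemma}\label{lem:progress}
At the end, every edge has a vertex $v$ with $w_v-\ell_v(x)\leq 2^{-\beta}w_v$.
\end{lemma}
\begin{proof}
Suppose that the edge $e$ has no such vertex. Slacks never increase, so $e$ is live in every epoch. Take $\rho$ from Lemma~\ref{lem:radius}, and put $C=B(e,\rho-1)$. There are $t=M\lfloor R/\rho\rfloor\geq MR/(2\rho)$ iterations at radius $\rho$. We follow the product
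\[
\Phi(c)=\prod_{v\in e}p_{v,\rho}(c)\qquad\text{for } c\in C .
\]
By~\eqref{eq:sandwich}, every $c\in C$ lies in $B(v,\rho)$ for all $v\in e$, and initially $\Phi(c)\geq|B(e,\rho)|^{-|e|}$.

\emph{Lower bound on $\Phi$.} Fix $c\in C$. The edge $e$ is live and is contained in $B(c,\rho)$. By maximality of $z^c$, in each of the $t$ iterations some vertex of $e$ is tight at $c$. So at least one factor of $\Phi(c)$ is multiplied by $K$ in each iteration. By~\eqref{eq:Z} and Lemma~\ref{lem:heavy}, the $t$ normalizers of any one vertex of $e$ have product at most $2^{t/f}K^h$. Since $|e|\leq f$, at the end
\[
\Phi(c)\geq|B(e,\rho)|^{-|e|}\cdot(K/2)^t\cdot K^{-fh}\qquad\text{for every } c\in C .
\]

\emph{Upper bound on $\Phi$.} By the inequality of arithmetic and geometric means,
\[
\sum_{c\in C}\Phi(c)^{1/|e|}\leq\frac1{|e|}\sum_{v\in e}\sum_{c\in C}p_{v,\rho}(c)\leq 1 .
\]
So at the end, some $c\in C$ has $\Phi(c)\leq|C|^{-|e|}$.

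Combining the two bounds, and using $K/2\geq\sqrt K$, we get
\[
K^{t/2-fh}\leq\Big(\frac{|B(e,\rho)|}{|C|}\Big)^{|e|}\leq 2^{f\log n/(\rho H_R)} .
\]
Hence $t\leq 2fh+2f\log n/(\rho H_R\log K)$. As $M\leq 2\rho t/R$ and $\rho\leq R$, this gives
\[
M\leq 4fh+\frac{4f\log n}{R\,H_R\log K},
\]
which contradicts the choice of $M$.
\end{proof}

Lemmas~\ref{lem:basic} and~\ref{lem:progress} prove Theorem~\ref{thm:packing}. The good radius of an edge appears only in the analysis, so the algorithm never has to find it.

\subsection{From Packings to Covers}

Take all coefficients equal to $1$, and let $x$ be the packing of Theorem~\ref{thm:packing}. The vertices with $\ell_v(x)\geq(1-2^{-\beta})w_v$ form a cover $U$. Any cover $U^*$ satisfies $\sum_e x_e\leq\sum_{v\in U^*}\ell_v(x)\leq w(U^*)$. Therefore
\begin{equation}\label{eq:ratio}
w(U)\leq\frac{\sum_v\ell_v(x)}{1-2^{-\beta}}
\leq\frac{f\sum_e x_e}{1-2^{-\beta}}
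\leq\frac{f}{1-2^{-\beta}}\,w(U^*).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $\beta=\log(1+f/\eps)\geq 1$, so that the ratio in~\eqref{eq:ratio} is exactly $f+\eps$. Recall that $\lambda=2+\log n/(f\beta)$. Choose $R=\lceil\lambda^{1/4}\rceil$ and $K=4R$. Then $H_R\log K=\Omega(\log^2\lambda)$, so the first term in Theorem~\ref{thm:packing} is $O(f\log n/\log^2\lambda)$. The other two terms are
\[
O(f^2\beta R^3H_R)=O(f^2\beta\,\lambda^{3/4}\log\lambda)
=O\Big(\frac{f^2\beta\lambda}{\log^2\lambda}\Big)
=O\Big(\frac{f\log n}{\log^2\lambda}+f^2\beta\Big).
\]
For constant $f$, the first special case has $\lambda=\Omega((\log n)^\gamma)$ and $\beta=O((\log n)^{1-\gamma})$. The second has $\lambda\to\infty$ and $\beta=o(\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Choose $R=r$, $K=4n^{1/(rH_r)}$ and $\beta=1/(2fKQ)$. Then $h=1$ and $H_r\log K\geq(\log n)/r$, so the algorithm takes $O(fr)$ rounds. Since $\beta\leq 1$, we have $1-2^{-\beta}\geq\beta/2$. The ratio in~\eqref{eq:ratio} is thus at most $2f/\beta=4f^2KQ\leq 16f^2\,rH_r\,n^{1/(rH_r)}$.
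\end{proof}

\subsection{Implications on Other Problems}

\paragraph{Hitting Small Subgraphs.} Fix a connected graph $F$ on $f\geq 2$ vertices. We want a vertex set of minimum weight that meets all copies, or all induced copies, of $F$ in the network. Each node learns the copies that contain it in $f$ rounds, and one round on the hypergraph of copies costs at most $f-1$ rounds of the network. Theorem~\ref{thm:cover} gives a deterministic $(f+\eps)$-approximation in $O(\log n/(\log\log n)^2)$ rounds, for any $\eps\geq 2^{-(\log n)^{0.99}}$. Examples with $f=3$ are triangle transversal and cluster vertex deletion.

\paragraph{Weighted Hypergraph Matching.} For constant rank $f$, Theorem~\ref{thm:lp} gives a $(1+\eps)$-approximate maximum weight fractional matching $x$, for arbitrary positive edge weights. Mark each edge $e$ independently with probability $x_e/(2f)$, and keep the marked edges that meet no other marked edge. By a union bound, a marked edge is kept with probability at least $1/2$. For constant $\eps$, this is a $4f(1+\eps)$-approximation in expectation, in $O(\log n/(\log\log n)^2)$ rounds.

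\section{A $(1+\eps)$-Approximation for Sparse Linear Programs}\label{sec:lp}

After rescaling rows and columns, the two programs are
\[
\min\ \|y\|\ \text{ s.t. }\sum_{v\in e}A_{ev}y_v\geq 1\ \ \forall e,
\qquad\qquad
\max\ \|x\|\ \text{ s.t. }\ell_v(x)\leq 1\ \ \forall v,
\]
where $x,y\geq 0$ and $\|\cdot\|$ is the sum of the entries. We assume $\eps\leq 1/2$ and prove a ratio of $1+O(\eps)$, which suffices after rescaling $\eps$. We use Theorem~\ref{thm:packing} in the following form.

\begin{corollary}\label{cor:call}
In $O(f^2\log n/(\log\log n)^2)$ rounds, one can deterministically compute, on any given set of edges, a vector $z\geq 0$ with all loads at most $1$ such that each of these edges has a vertex of load at least $1/2$.
\end{corollary}
\begin{proof}
Take $w_v=1$, $\beta=1$, $R=\lceil(\log n)^{1/4}\rceil$ and $K=4R$.
\end{proof}

\subsection{Coefficients in a Bounded Range}

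We use exponential prices and a rising threshold, following Garg and K\"onemann~\cite{GK07} and Fleischer~\cite{Fle00}. The nodes cannot tell which phase has the best prices, so they output the average.

\begin{lemma}\label{lem:range}
Let $W\geq 1$ be known, and suppose that each $v$ knows a number $a_v>0$ with $a_v\leq A_{ev}\leq Wa_v$ for all $e\ni v$. Then $O(f\eps^{-4}\log^2(fW/\eps))$ calls to Corollary~\ref{cor:call} give feasible solutions $\bar x,\bar y$ with $\|\bar y\|\leq\exp(3\eps)\|\bar x\|$.
\end{lemma}
\begin{proof}
Put
\[
\tau_j=\frac{fW}{\eps}\exp(\eps j)\qquad\text{and}\qquad
J=\Big\lceil\frac1\eps\Big(\frac{\ln(2\tau_0)}{\eps}+1\Big)\Big\rceil .
\]
Start from $x=0$. At all times, the price of $v$ is $y_v=(\exp(\eps\ell_v(x))-1)/a_v$. There are phases $j=1,\dots,J$, each with $4fJ+1$ steps. In a step of phase $j$, an edge $e$ is \emph{active} if $\sum_{v\in e}A_{ev}y_v<\tau_j$. We apply Corollary~\ref{cor:call} to the active edges and add the result $z$ to $x$. Let $y^{(j)}$ be the price vector after phase $j$. The output is
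\[
\bar x=\frac{x}{(1+\eps)J},\qquad\qquad \bar y=\frac1J\sum_{j=1}^J\frac{y^{(j)}}{\tau_j}.
\]

\emph{Feasibility of $\bar x$.} If the load of $v$ rises in a step, then $v$ lies in an active edge, so $a_vy_v<\tau_J$ before that step. The step adds at most $1$. Hence at all times
\[
\ell_v(x)\leq\frac{\ln(1+\tau_J)}{\eps}+1\leq J+\frac{\ln(2\tau_0)}{\eps}+1\leq(1+\eps)J .
\]

\emph{Feasibility of $\bar y$.} Each step in which $e$ is active raises $\sum_{v\in e}\ell_v(x)$ by at least $1/2$, and this sum never exceeds $2fJ$. So $e$ is active in at most $4fJ$ steps. Prices only rise, so an edge that is inactive in one step of a phase remains inactive in that phase. Thus every $y^{(j)}/\tau_j$ is feasible, and so is their average.

\emph{The ratio.} By convexity, $\exp(\eps u)-1\leq(\exp(\eps)-1)u$ for $u\in[0,1]$. With $y$ denoting the prices before the step, a step of phase $j$ therefore raises $\|y\|$ by at most
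\begin{align*}
(\exp(\eps)-1)\sum_v\Big(y_v+\frac1{a_v}\Big)\ell_v(z)
&=(\exp(\eps)-1)\sum_e z_e\sum_{v\in e}A_{ev}\Big(y_v+\frac1{a_v}\Big)\\
&\leq(\exp(\eps)-1)(\tau_j+fW)\|z\|\\
&\leq(\exp(\eps)-1)(1+\eps)\,\tau_j\|z\| .
\end{align*}
Let $d_0=0$ and $d_j=\|y^{(j)}\|/\tau_j$, and let $X_j$ be the increase of $\|x\|$ during phase $j$. Then
\[
d_j-\exp(-\eps)\,d_{j-1}\leq(\exp(\eps)-1)(1+\eps)X_j .
\]
Summed over $j$, the left-hand sides give at least $(1-\exp(-\eps))\sum_{j=1}^J d_j$. Hence $\sum_j d_j\leq\exp(\eps)(1+\eps)\|x\|$. It follows that $\|\bar y\|\leq\exp(\eps)(1+\eps)^2\|\bar x\|\leq\exp(3\eps)\|\bar x\|$. The number of calls is $J(4fJ+1)$.
\end{proof}

\subsection{Arbitrary Coefficients}

We remove the dependence on $W$ by the familiar device of cutting gaps into the scale of coefficients and averaging over the position of the gaps.

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
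Let $N=\lceil f/\eps\rceil$ and $\Lambda=2f/\eps^2$. The \emph{class} of a coefficient $A_{ev}$ is $\lfloor\log_\Lambda A_{ev}\rfloor$. We do the following for all $\sigma\in\{0,\dots,N-1\}$ in parallel.

\emph{Splitting the vertices.} Keep an edge if none of its coefficients has a class congruent to $\sigma$ modulo $N$. Put $u_i=\Lambda^{\sigma+(i+1)N}$ for $i\in\mathbb Z$. Each coefficient of a kept edge lies in exactly one \emph{block} $[\Lambda u_{i-1},u_i)$. Split each vertex into one copy for each block in which it has such a coefficient, and attach every kept edge to the corresponding copies.

The new instance has rank at most $f$ and at most $fn$ vertices, and each node can simulate its own copies. It satisfies the hypothesis of Lemma~\ref{lem:range} with $W=\Lambda^N$. Let $x^\sigma$ and $y^\sigma$ be the solutions given by that lemma. Since $\log W=O((f/\eps)\log(f/\eps))$ and $f\leq n$ without loss of generality, this takes $\poly(f/\eps)\cdot\log n/(\log\log n)^2$ rounds.

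\emph{Merging the covering solution.} Let $\hat y^\sigma_v$ be the sum of $y^\sigma$ over the copies of $v$. Then $\hat y^\sigma$ satisfies the constraint of every kept edge, and $\|\hat y^\sigma\|=\|y^\sigma\|$.

\emph{Merging the packing solution.} Each vertex $v$ finds the least $i$ for which its copies in the blocks up to $i$ have total load at least $\eps$. If there is such an $i$, then $v$ discards all its edges in later blocks. Let $\hat x^\sigma$ be $x^\sigma$ with all discarded edges set to zero. Each copy has load at most $1$, so $\ell_v(\hat x^\sigma)\leq 1+\eps$.

The edges of $v$ in the blocks up to $i$ have coefficients below $u_i$, so their total value under $x^\sigma$ is at least $\eps/u_i$. Its edges in a block $i'>i$ have coefficients at least $\Lambda^{i'-i}u_i$, so their total value is at most $\Lambda^{i-i'}/u_i$. Hence $v$ discards a total value of at most
\[
\frac{2}{\Lambda u_i}\leq\frac{2}{\eps\Lambda}\sum_{e\ni v}x^\sigma_e=\frac{\eps}{f}\sum_{e\ni v}x^\sigma_e .
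\]
Summing over $v$ gives $\|\hat x^\sigma\|\geq(1-\eps)\|x^\sigma\|$.

\emph{Averaging.} Each edge is kept for at least $N-f\geq(1-\eps)N$ values of $\sigma$. Therefore
\[
x=\frac{1}{(1+\eps)N}\sum_\sigma\hat x^\sigma
\qquad\text{and}\qquad
y=\frac{1}{(1-\eps)N}\sum_\sigma\hat y^\sigma
\]
are feasible for the original programs, and
\[
\|y\|\leq\frac{(1+\eps)\exp(3\eps)}{(1-\eps)^2}\,\|x\|=(1+O(\eps))\|x\| .
\]
By weak duality, both are $(1+O(\eps))$-approximations.
\end{proof}

\end{document}
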